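\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dc}{\mathrm{d}_{\mathrm{c}}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Exact Rates of Convergence for the Composition of Cyclic Urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller and Neininger showed that the composition of a cyclic urn with $m$ types is asymptotically normal once its random periodic terms have been subtracted. We find the exact rate of this convergence, uniformly over convex sets, for every $m\ge2$. For $m\ge7$ not divisible by $6$ the distance to the limit is asymptotic to a positive constant times $n^{\cos(2\pi/m)-1}$. For multiples of $6$ it is asymptotic to a constant times $1/\log n$. We also find, for every $m$, the exact order of the smaller error that remains when the limiting covariance is replaced by the true one.

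The upper bounds come from a Berry--Esseen theorem for all balanced irreducible P\'olya urns, with no condition on the eigenvalues or the Jordan form. For small urns it gives the rate that Hwang found for $m$-ary search trees and that Janson suggested in general.
\end{abstract}

\noindent\textbf{MSC2020:} 60F05, 60C05, 60G42, 60J10.

\section{Introduction and results}

Fix $m\ge2$. The cyclic urn holds balls of types $0,\ldots,m-1$ and starts with a single ball, of type $0$. At every step a uniformly chosen ball is inspected and left in the urn, and a ball of the next type modulo $m$ is added. Let $R_n\in\R^m$ count the balls of each type after $n$ steps. With $\omega:=e^{2\pi\ii/m}$ and $r:=\lfloor(m-1)/6\rfloor$ put
\[
\lambda_k:=\Re(\omega^k),\qquad v_k:=\frac1m\big(1,\omega^{-k},\ldots,\omega^{-(m-1)k}\big)^t,\qquad u_k(x):=\sum_{j=0}^{m-1}\omega^{jk}x_j .
\]
For $1\le k\le r$ the limit $\Xi_k:=\lim_n n^{-\omega^k}u_k(R_n-\E R_n)$ exists almost surely. We study the residual
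\[
Y_n:=R_n-\E R_n-\sum_{k=1}^r2\Re\big(n^{\omega^k}\Xi_kv_k\big).
\]

For $m\le6$ the sum is empty, and the asymptotic normality of $Y_n$ is contained in Janson \cite{Ja04}. M\"uller and Neininger \cite{MN} proved for all $m$ that $Y_n/\sqrt n$ (if $6\nmid m$) or $Y_n/\sqrt{n\log n}$ (if $6\mid m$) converges in law to $\Nor(0,\Sigma^{(m)})$, where
\[
\Sigma^{(m)}:=\sum_{k=1}^{m-1}\frac{v_kv_k^*}{|2\lambda_k-1|}\quad(6\nmid m),\qquad
\Sigma^{(m)}:=v_{m/6}v_{m/6}^*+v_{5m/6}v_{5m/6}^*\quad(6\mid m).
\]
M\"uller \cite{Mu} extended this to balanced urns with diagonalizable matrix. Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} recently proved a limit theorem of this kind for multi-type Crump--Mode--Jagers processes, with cyclic urns among its applications. These theorems give no rate of convergence.

We measure the error by
\[
\dc(X,Y):=\sup\big\{|\Prob(X\in K)-\Prob(Y\in K)|:K\text{ a convex Borel set}\big\}.
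\]
This distance dominates the Kolmogorov distance of every linear statistic and is invariant under affine bijections. We write $x_n\asymp y_n$ if $x_n/y_n$ is bounded away from $0$ and $\infty$ for large $n$.

\begin{thm}\label{thm1}
Let $6\nmid m$. There are constants $c_m\in(0,\infty)$ such that, as $n\to\infty$,
\[
\dc\Big(\frac{Y_n}{\sqrt n},\Nor(0,\Sigma^{(m)})\Big)\;
\begin{cases}
\asymp n^{-1/2},& m\in\{2,3,4\},\\
\sim c_5\,n^{-(3-\sqrt5)/2},& m=5,\\
\sim c_m\,n^{\cos(2\pi/m)-1},& m\ge7.
\end{cases}
\]
\end{thm}

If $6\mid m$, the limit is carried by a plane, so we scale that plane and its complement separately. Let $P_0$ be the orthogonal projection onto the span of $\Re v_{m/6}$ and $\Im v_{m/6}$, and set
\[
\widetilde Y_n:=\frac{P_0Y_n}{\sqrt{n\log n}}+\frac{Y_n-P_0Y_n}{\sqrt n},\qquad
\widetilde\Sigma^{(m)}:=\Sigma^{(m)}+\sum_{\substack{1\le k<m\\ \lambda_k\ne1/2}}\frac{v_kv_k^*}{|2\lambda_k-1|}.
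\]

\begin{thm}\label{thm2}
Let $6\mid m$. There are $c_*,c_m\in(0,\infty)$, with $c_*$ independent of $m$, such that
\[
\dc\big(P_0\widetilde Y_n,\Nor(0,\Sigma^{(m)})\big)\sim\frac{c_*}{\log n},\qquad
\dc\big(\widetilde Y_n,\Nor(0,\widetilde\Sigma^{(m)})\big)\sim\frac{c_m}{\log n}.
\]
\end{thm}

For $m\ge5$ these errors are caused by the slow convergence of the covariance. The next theorem shows what is left when this effect is removed.

\begin{thm}\label{thm3}
For every $m\ge2$,
\[
\dc\big(Y_n,\Nor(0,\Cov(Y_n))\big)\asymp
\begin{cases}
n^{-1/2},& m\in\{2,3,4,5,7,8\},\\
n^{\lambda_1+\lambda_{r+1}-3/2},& m\in\{11,17\},\\
(\log n)^{-3/2},& 6\mid m,\\
n^{2\lambda_1-2},&\text{for all other }m.
\end{cases}
\]
\end{thm}

The upper bounds do not depend on the cyclic structure. Consider, as in \cite{Ja04}, an urn with $q$ types, activities $a=(a_1,\ldots,a_q)\in(0,\infty)^q$ and a deterministic initial composition $X_0\ne0$. Each ball is drawn with probability proportional to the activity of its type. If it has type $k$, an independent copy of a random vector $\xi_k\in\Z^q$ is added to the composition. We assume the following.
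\begin{itemize}
\item Only the drawn ball can be removed: $\xi_{kk}\ge-1$ and $\xi_{kl}\ge0$ for $l\ne k$.
\item The urn is balanced: $a\cdot\xi_k$ is the same positive constant for all $k$, almost surely. We scale $a$ so that this constant is $1$.
\item The matrix $A$ with columns $a_k\E\xi_k$ is irreducible.
\end{itemize}
Let $X_n$ be the composition after $n$ draws. Let $H$ be the span of all differences of possible values of $\xi_1,\ldots,\xi_q$. We exclude the deterministic case $H=\{0\}$.

The eigenvalue $1$ of $A$ is simple, and all others have smaller real part. Let $P_+$ and $P_0$ be the spectral projections for $1/2<\Re\lambda<1$ and for $\Re\lambda=1/2$, respectively. Put
\[
\Xi:=\lim_{n\to\infty}n^{-A}P_+(X_n-\E X_n),\qquad Y_n:=X_n-\E X_n-n^A\Xi,\qquad \Sigma_n:=\Cov(Y_n).
\]
The limit exists almost surely, see Section \ref{sec31}. For the cyclic urn, $Y_n$ is the residual defined above. With $\lambda$ running over the eigenvalues of $A$, define
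\begin{gather*}
\sigma:=\max\big(\{0\}\cup\{\Re\lambda:\Re\lambda<1/2\}\big),\qquad
\Lambda:=\max\big(\{0\}\cup\{\Re\lambda:\lambda\ne1\}\big),\\
\tau:=\max\{2\sigma,\Lambda\},\qquad \beta:=\min\{3/2-\sigma-\tau,\;2-2\tau\}>0 .
\end{gather*}
Let $\nu+1$ be the size of the largest Jordan block of $A$. Put $\kappa:=0$ if $\nu=0$, $\Lambda\ne2\sigma$ and $\beta\ne1/2$, and $\kappa:=6\nu+2$ otherwise.

\begin{thm}\label{thm4}
For every such urn and all large $n$, the vector $Y_n$ lies in $H$, the covariance $\Sigma_n$ is invertible on $H$, and
\[
\dc\big(Y_n,\Nor(0,\Sigma_n)\big)=\bo(\eps_n),\qquad
\eps_n:=\begin{cases}
n^{-1/2},& P_0=0,\ \beta>1/2,\\
n^{-\beta}(\log n)^\kappa,& P_0=0,\ \beta\le1/2,\\
(\log n)^{-3/2},& P_0\ne0.
\end{cases}
\]
Suppose in addition that, for $p=3$ or $p=4$, there are $c>0$ and unit vectors $t_n\in H$ such that the $p$-th cumulant of $t_n\cdot\Sigma_n^{-1/2}Y_n$ has modulus at least $c\,\eps_n$ for large $n$. Then the distance is $\asymp\eps_n$.
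\end{thm}

For a small urn, $\Lambda<1/2$, the bound is $n^{-1/2}$ if $\sigma<1/3$. If $\sigma>1/3$ and $A$ is diagonalizable, it is $n^{-3(1/2-\sigma)}$. Hwang \cite{Hw} proved these rates for the size of $m$-ary search trees with $m\le26$, and Janson \cite[Remark 4.7]{Ja04} suggested that they hold more generally. Kuntschik and Neininger \cite{KuN} obtained rates for certain two-colour urns. For the elephant random walk, a symmetric two-colour urn, see Dedecker et al.\ \cite{DFHM} and the recent optimal rates of Murahara and Tokumitsu \cite{MT}. We know of no earlier rate for general multicolour urns. Theorem \ref{thm4} applies, for instance, to the vector of node counts of the $m$-ary search tree for every $m\ge3$.

By Theorem \ref{thm3}, the rates $n^{-1/2}$ and $(\log n)^{-3/2}$ and both exponents in the definition of $\beta$ are attained. We do not claim that $\eps_n$ is attained by every urn or that $\kappa$ is optimal, and we do not treat unbalanced or reducible urns.

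Section \ref{sec2} explains the exponents and reduces Theorems \ref{thm1}--\ref{thm3} to Theorem \ref{thm4} and two propositions. Theorem \ref{thm4} is proved in Section \ref{sec3} and the propositions in Section \ref{sec4}.

\section{Explanation of the results and outline of the proof}\label{sec2}

The residual is a weighted sum of martingale differences whose conditional covariances depend on the current proportions of the types. In the cyclic urn with $m\ge7$, these proportions deviate from $1/m$ by a random amount of order $n^{\lambda_1-1}$. The mean of this deviation perturbs the covariance and produces the rate in Theorem \ref{thm1}. Its variance produces a fourth cumulant of order $n^{2\lambda_1-2}$. Its correlation with the eigenspace $r+1$ produces a third cumulant of order $n^{\lambda_1+\lambda_{r+1}-3/2}$. The two propositions below make this precise.

For the cyclic urn, $H=\{x\in\R^m:\sum_jx_j=0\}$, the eigenvalues are the $\omega^k$, and $\nu=0$. We first evaluate $\eps_n$. If $m\le5$, then $\sigma=\Lambda<1/3$, so $\eps_n=n^{-1/2}$. Let $m\ge7$ and $6\nmid m$. Then $\Lambda=\lambda_1$ and $\sigma=\max\{\lambda_{r+1},0\}$. Since $6(r+1)\ge m+1$,
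\[
1-2\sigma\ge\sqrt3\sin\frac{\pi}{3m},\qquad\text{while}\qquad 1-\lambda_1\le\frac{2\pi^2}{m^2}.
\]
These bounds for $m\ge22$, and inspection of the smaller values of $m$, give
\begin{equation}\label{gap}
2\sigma<\lambda_1,\qquad\text{and}\qquad 1-2\sigma\ge2(1-\lambda_1)\iff m\notin\{11,17\}.
\end{equation}
(Equality holds for $m=10$.) Thus $\tau=\lambda_1$. Moreover $\beta>1/2$ for $m\in\{7,8\}$ and $\beta<1/2$ for $m\ge9$. Hence, for every $m$, $\eps_n$ is the rate displayed in Theorem \ref{thm3}.

Regard the limiting covariances as invertible operators on $H$. Put $\widehat Y_n:=(n\Sigma^{(m)})^{-1/2}Y_n$ if $6\nmid m$, and $\widehat Y_n:=(\widetilde\Sigma^{(m)})^{-1/2}\widetilde Y_n$ if $6\mid m$. For $m\ge5$ let
\[
\vartheta_n:=n^{2\lambda_1-1}\quad(m=5),\qquad \vartheta_n:=n^{\lambda_1-1}\quad(m\ge7,\ 6\nmid m),\qquad\vartheta_n:=1/\log n\quad(6\mid m).
\]

\begin{prop}\label{prop1}
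If $m\le4$, then $\Cov(\widehat Y_n)=\Id+\bo(1/n)$. If $m\ge5$, there are a symmetric operator $D\ne0$ and orthogonal operators $O_n$ on $H$ with
\[
\Cov(\widehat Y_n)=\Id+\vartheta_n\big(O_nDO_n^t+\so(1)\big).
\]
If $6\mid m$, then $D$ and $O_n$ act only on the range of $P_0$, and there $D$ does not depend on $m$.
\end{prop}

\begin{prop}\label{prop2}
For $m\ge6$ with $m\ne8$, the cyclic urn satisfies the cumulant condition of Theorem \ref{thm4}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm3}]
Theorem \ref{thm4} and Proposition \ref{prop2} give everything except the lower bound for $m\in\{2,3,4,5,8\}$. Take $R_{n,0}$ if $m\le5$ and $u_4(R_n)$ if $m=8$. This is an integer-valued affine function of $Y_n$ with variance $\bo(n)$. By Chebyshev's inequality it has an atom of mass at least $cn^{-1/2}$. The corresponding hyperplane of $H$ is convex and has Gaussian measure zero.
\end{proof}

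\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $G$ be standard normal on $H$. For symmetric $D$, a Taylor expansion of the normal density gives, as $D\to0$,
\[
\dc\big(\Nor(0,\Id+D),G\big)=\Psi(D)+\bo(\|D\|^2),\qquad
\Psi(D):=\frac12\sup_{K\text{ convex}}\big|\E[(G^tDG-\operatorname{tr}D)\ind_K(G)]\big|.
\]
The function $\Psi$ is a seminorm that is invariant under orthogonal conjugation. It is a norm, because for a unit vector $e$ the slab $\{|e\cdot x|\le1\}$ yields a fixed nonzero multiple of $e^tDe$. For $m\ge5$ we have $\eps_n=\so(\vartheta_n)$. So Theorem \ref{thm4} and Proposition \ref{prop1} give
\[
\dc(\widehat Y_n,G)=\big(\Psi(D)+\so(1)\big)\vartheta_n .
\]
The same argument applies to $P_0\widehat Y_n$ within the plane, since linear preimages of convex sets are convex. For $m\le4$ we obtain the upper bound $\bo(n^{-1/2})$, and the lower bound comes from the atom found in the previous proof.
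\end{proof}

To prove Theorem \ref{thm4} we estimate the characteristic function. At low frequencies we reveal the draws one at a time and replace the unrevealed part of $Y_n$ by a normal vector with the same conditional covariance. This is a form of Lindeberg's method for martingales, cf.\ Bolthausen \cite{Bo}. The main point is that the conditional covariance has small and almost linear increments. At high frequencies we split the urn at time $n/2$ into conditionally independent urns, one for each ball. Splittings of this kind were used in \cite{KnN,CMP}.

\section{Proof of Theorem \ref{thm4}}\label{sec3}

The letters $C,c,\delta$ denote positive constants that depend only on the urn and may change from line to line. Throughout, $n$ is large. Put $\chi:=\ind_{\{P_0\ne0\}}$ and, for $s\ge1$,
\[
L(s):=1+\log s,\qquad h(s):=s^\Lambda L(s)^\nu .
\]
Then $h(ss')\le h(s)h(s')$ and $h(s)\le Cs^{1-\delta}$. Fix $\mu\in(1/2,1)$ smaller than the real parts of all eigenvalues that belong to $P_+$.

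\subsection{Martingale representation}\label{sec31}

We use the standard martingale decomposition of a balanced urn, see \cite{Ja20}. Let $(\F_j)$ be the natural filtration and $w_j:=a\cdot X_j=w_0+j$. We have $H\subset a^\perp$, and $A$ maps $a^\perp$ into $H$. Hence $H$ is invariant under $A$ and contains the ranges of $P_0$ and $P_+$. On $H$ put $P_-:=\Id-P_0-P_+$.

By the first two assumptions each $\xi_k$ takes finitely many values. The martingale differences
\[
\eta_j:=X_j-(\Id+A/w_{j-1})X_{j-1}
\]
are therefore bounded, and they lie in $H$. With $\Pi_{j,l}:=\prod_{p=j}^{l-1}(\Id+A/w_p)$ we have $X_n-\E X_n=\sum_{j\le n}\Pi_{j,n}\eta_j$. Since $(\Id+A/w_p)(1+1/p)^{-A}=\Id+\bo(p^{-2})$, uniformly in $l\ge j\ge1$,
\begin{equation}\label{prod}
\Pi_{j,l}=(l/j)^A\big(\Id+\bo(1/j)\big),\qquad T_j:=\lim_{l\to\infty}l^{-A}\Pi_{j,l}=j^{-A}\big(\Id+\bo(1/j)\big).
\end{equation}
All matrices here are polynomials in $A$. In particular, $\Pi_{j,l}$ has norm at most $Ch(l/j)$ on $a^\perp$.

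As $\|T_jP_+\|\le Cj^{-\mu}$, the series $\sum_jT_jP_+\eta_j$ converges almost surely and in $L_2$. Its $n$-th partial sum is $T_nP_+(X_n-\E X_n)$, so its value is $\Xi$. Thus
\begin{equation}\label{rep}
Y_n=\sum_{j\ge1}F_j\eta_j\in H,\qquad F_j:=\ind_{\{j\le n\}}\Pi_{j,n}-n^AT_jP_+ .
\end{equation}
For $j\le n$ we have $F_jP_+=(\Id-n^AT_n)\Pi_{j,n}P_+$. Consequently
\begin{equation}\label{Fb}
\begin{aligned}
&\|F_jP_-\|\le C(n/j)^\sigma L(n/j)^\nu,\qquad \|F_jP_+\|\le C/j &&(j\le n),\\
&F_j=F_jP_+,\qquad \|F_j\|\le C(n/j)^\mu &&(j>n).
\end{aligned}
\end{equation}

Let $\nu':=3\nu+\ind_{\{\Lambda=2\sigma\}}$. For $j\le n$ define the weights
\[
f_j:=\frac{(n/j)^\sigma L(n/j)^\nu}{\sqrt n}+\frac{\chi}{\sqrt{j\log n}},\qquad
g_j:=\frac{(n/j)^\tau L(n/j)^{\nu'}}{n}+\frac{\chi}{j\log n}.
\]
For $j>n$ put $f_j:=n^{-1/2}(n/j)^\mu$ and $g_j:=f_j^2$.

\begin{lem}\label{weights}
We have $f_j^2\le Cg_j\le C/j$ and $\sum_jf_j^2\le C$. Moreover,
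\begin{gather}
\sum_{l\ge j}f_{l+1}^2\frac{h(l/j)}{l}\le Cg_j,\label{w1}\\
\sum_{j\ge1}(f_jg_j+g_j^2)\le C\eps_n,\qquad
\sum_{j>\sqrt n}f_jg_j\le Cn^{-1/4},\qquad
\sum_{j>\sqrt n}g_j^2\le C\eps_nn^{-\delta}.\label{w2}
\end{gather}
\end{lem}

\begin{proof}
The first claims follow from $2\sigma\le\tau<1<2\mu$. For \eqref{w1} with $j\le n$, note that
\[
\sum_{l=j}^n\frac1l\Big(\frac nl\Big)^{2\sigma}\Big(\frac lj\Big)^\Lambda\le C\Big(\frac nj\Big)^\tau L(n/j)^{\ind_{\{\Lambda=2\sigma\}}},\qquad
\sum_{l\ge j}\frac{h(l/j)}{l^2}\le\frac Cj,
\]
and that $\sum_{l\ge n}l^{-1}(n/l)^{2\mu}h(l/j)\le Ch(n/j)$. For $j>n$, \eqref{w1} follows from $2\mu>\Lambda$.

In \eqref{w2} the indices $j>n$ contribute $\bo(n^{-1/2})$ to $\sum f_jg_j$ and $\bo(1/n)$ to $\sum g_j^2$. The sum $\sum_{j\le n}(n/j)^\rho L(n/j)^p$ is $\bo(n)$, $\bo(n\log^{p+1}n)$ or $\bo(n^\rho\log^pn)$ according as $\rho<1$, $\rho=1$ or $\rho>1$. Taking $\rho=\sigma+\tau$ and $\rho=2\tau$ gives the first bound when $\chi=0$.

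For $j\le n$, the first summands of $f_j$ and $g_j$ are at most $Cj^{-1/2}(j/n)^\delta$ and $Cj^{-1}(j/n)^\delta$. If $\chi=1$, every product containing one of them sums to $\bo(n^{-\delta})$, and the remaining products sum to $\bo((\log n)^{-3/2})$. The second bound follows from $f_jg_j\le Cj^{-3/2}$. Finally, $\sum_{j>\sqrt n}g_j^2$ is $\bo(n^{-1/2-\delta})$ if $\chi=0$ and $\bo(n^{-1/2})$ if $\chi=1$.
\end{proof}

\subsection{Conditional covariances}

Let $v$ be the positive eigenvector with $Av=v$ and $a\cdot v=1$, and put $U_j:=X_j/w_j-v\in a^\perp$. The conditional covariance of $\eta_{l+1}$ given $\F_l$ is $B_l:=B(X_l/w_l)$, where
\[
B(x):=\sum_ka_kx_k\E[\xi_k\xi_k^t]-(Ax)(Ax)^t .
\]
We can write $B(v+u)=B(v)+B'(u)-(Au)(Au)^t$ with $B'$ linear. The matrix $B(v)$ is the covariance of a mixture of all the $\xi_k$ with positive weights, so it is positive definite on $H$. For $1\le j\le l$ let
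\[
\psi_{j,l}:=\E[B_l\mid\F_j]-\E[B_l\mid\F_{j-1}].
\]

\begin{lem}\label{incr}
For $1\le j\le l$, almost surely, $\E[|U_l|^2\mid\F_j]\le C(j/l)^{2\delta}$ and
\[
\|\psi_{j,l}\|\le C\frac{h(l/j)}{l},\qquad
\Big\|\psi_{j,l}-\frac{B'(\Pi_{j,l}\eta_j)}{w_l}\Big\|\le C\frac{h(l/j)}{l}\big(|U_{j-1}|+j^{-\delta}\big).
\]
In particular $\E|U_l|^2\le Cl^{-2\delta}$.
\end{lem}

\begin{proof}
Fix $l$ and put $M_j:=\E[U_l\mid\F_j]=(w_j/w_l)\Pi_{j,l}U_j$. Then
\begin{equation}\label{second}
\E[U_lU_l^t\mid\F_j]=M_jM_j^t+w_l^{-2}\sum_{p=j}^{l-1}\Pi_{p+1,l}\,\E[B_p\mid\F_j]\,\Pi_{p+1,l}^t .
\end{equation}
Since $U_j$ and $B_p$ are bounded, $h(s)\le Cs^{1-\delta}$ gives the first claim.

The linear part of $B$ contributes $B'(M_j-M_{j-1})=B'(\Pi_{j,l}\eta_j)/w_l$ to $\psi_{j,l}$. The quadratic part contributes at most a constant times the martingale increment of \eqref{second}. We have $|M_{j-1}|\le C|U_{j-1}|$ and $|M_j-M_{j-1}|\le Ch(l/j)/l\le C/j$. So the increment coming from $M_jM_j^t$ is at most $Cl^{-1}h(l/j)(|U_{j-1}|+1/j)$.

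For fixed $j$, let $K_l$ be the essential supremum of $\max_{j\le p\le l}p\|\psi_{j,p}\|/h(p/j)$, with $K_{j-1}:=0$. The increment coming from the sum in \eqref{second} is at most
\[
\frac{CK_{l-1}}{l^2}\sum_{p=j}^{l-1}h(l/p)^2\frac{h(p/j)}p
\le CK_{l-1}\frac{h(l/j)}{l}\cdot\frac{L(l)^{2\nu}}{l}\sum_{p\le l}\frac{(l/p)^\Lambda}{p}
\le CK_{l-1}\frac{h(l/j)}l\,l^{-\delta}.
\]
Hence $K_l\le\max\{K_{l-1},\,C+Cl^{-\delta}K_{l-1}\}$. This bounds $K_l$ uniformly in $j$ and $l$, and both estimates follow.
\end{proof}

From now on $F_j$ and $\Sigma_n$ are regarded as operators on $H$, and adjoints are taken in $H$.

\begin{lem}\label{norm}
The operator $\Sigma_n$ is invertible. For $t\in H$ and $\theta:=\Sigma_n^{-1/2}t$,
\[
|F_j^t\theta|\le Cf_j|t|\quad(j\ge1),\qquad \Var(\theta\cdot Y_n\mid\F_j)\ge c|t|^2\quad(0\le j\le\sqrt n).
\]
If $\chi=0$, then $|\theta|\asymp|t|/\sqrt n$, uniformly in $t$.
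\end{lem}

\begin{proof}
For $\theta\in H$ let $\theta_-,\theta_0,\theta_+$ be its images under $P_-^t,P_0^t,P_+^t$. On the range of $P_0$ write $A=\frac12\Id+J+Q$, where $J$ is semisimple with purely imaginary spectrum, $Q$ is nilpotent, and $JQ=QJ$. The group $(e^{sJ})_{s\in\R}$ is bounded. Define
\[
[\theta_0]:=\max_{0\le s\le\log n}|e^{sQ^t}\theta_0|,\qquad
\|\theta\|_n^2:=n\big(|\theta_-|^2+|\theta_+|^2+[\theta_0]^2\log n\big).
\]
By \eqref{prod} and \eqref{Fb}, $|F_j^t\theta|\le Cf_j\|\theta\|_n$. Therefore $\theta\cdot\Sigma_n\theta\le C\|\theta\|_n^2$.

Let $j\le\sqrt n$ and $l>n^{2/3}$. By Lemma \ref{incr}, $\E[B_{l-1}\mid\F_j]\ge\frac12B(v)$ as quadratic forms on $H$. Since $F_l$ commutes with the three projections,
\[
\Var(\theta\cdot Y_n\mid\F_j)\ge c\sum_{l>n^{2/3}}\big(|F_l^t\theta_-|^2+|F_l^t\theta_+|^2+|F_l^t\theta_0|^2\big).
\]
By \eqref{prod}, the indices $n/2<l\le n$ contribute at least $cn|\theta_-|^2$, and the indices $n<l\le2n$ contribute at least $cn|\theta_+|^2$. The terms with $\theta_0$ sum to at least
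\[
cn\sum_{n^{2/3}<l\le n}\frac1l\,\big|e^{\log(n/l)Q^t}\theta_0\big|^2\ge cn[\theta_0]^2\log n .
\]
For the last step, note that $s\mapsto e^{s(\log n)Q^t}\theta_0$ is a polynomial of degree less than $q$. The measures with mass $1/(l\log n)$ at the points $\log(n/l)/\log n$ converge weakly to Lebesgue measure on $[0,1/3]$. On the finite-dimensional space of such polynomials, the corresponding $L_2$ norms are thus eventually uniformly equivalent to the maximum norm on $[0,1]$.

We have shown $\Var(\theta\cdot Y_n\mid\F_j)\ge c\|\theta\|_n^2$. The case $j=0$ gives $\theta\cdot\Sigma_n\theta\asymp\|\theta\|_n^2$, and all claims follow.
\end{proof}

\subsection{Low frequencies}\label{sec33}

Let $W_n:=\Sigma_n^{-1/2}Y_n$ and $\phi_n(t):=\E e^{\ii t\cdot W_n}$. We allow $t\in H+\ii H$ and extend the scalar product bilinearly.

\begin{prop}\label{low}
For $|\Im t|\le1$,
\[
\big|\phi_n(t)-e^{-t\cdot t/2}\big|\le C\eps_n(1+|t|)^{11}\big(e^{-c|t|^2}+n^{-\delta}\big).
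\]
\end{prop}

\begin{proof}
Put $\theta:=\Sigma_n^{-1/2}t$ and
\[
\Delta_j:=\theta\cdot F_j\eta_j,\qquad S_j:=\sum_{l\le j}\Delta_l,\qquad s_j:=\E[\Delta_j^2\mid\F_{j-1}],\qquad V_j:=\sum_{l>j}\E[\Delta_l^2\mid\F_j].
\]
Then $V_0=t\cdot t$ and $V_j=V_{j-1}-s_j+\Theta_j$, where
\begin{equation}\label{Theta}
\Theta_j:=V_j-\E[V_j\mid\F_{j-1}]=\sum_{l\ge j}(F_{l+1}^t\theta)\cdot\psi_{j,l}F_{l+1}^t\theta .
\end{equation}
Lemmas \ref{weights}--\ref{norm} give $|\Delta_j|\le Cf_j|t|$ and $|s_j|+|\Theta_j|\le Cg_j|t|^2$. They also show that $\Theta_j$ equals a deterministic linear form in $\eta_j$, of norm at most $Cg_j|t|^2$, up to an error of at most $Cg_j|t|^2(|U_{j-1}|+j^{-\delta})$. Let
\[
\rho_j:=\E\big[\tfrac16\Delta_j^3+\tfrac12\Delta_j\Theta_j\mid\F_{j-1}\big].
\]
The conditional second and third moments of $\eta_j$ are fixed polynomials in $U_{j-1}$. Hence there are deterministic numbers $\rho_j^\circ$ with
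\begin{equation}\label{rho}
|\rho_j|+|\rho_j^\circ|\le Cf_jg_j|t|^3,\qquad \|\rho_j-\rho_j^\circ\|_2\le Cf_jg_j|t|^3j^{-\delta}.
\end{equation}

We interpolate by $Z_j:=\exp(\ii S_j-V_j/2)$. The martingale $\Im S_j$ has increments bounded by $Cf_j$, so $\E e^{-2\Im S_j}\le C$ by the Azuma--Hoeffding bound. Moreover
\[
\Re V_j=\Var(\Re\theta\cdot Y_n\mid\F_j)-\Var(\Im\theta\cdot Y_n\mid\F_j),
\]
and the last variance is at most $C$. With Lemma \ref{norm} we obtain
\begin{equation}\label{Zb}
\|Z_j\|_2\le C\quad(j\ge0),\qquad\|Z_j\|_2\le Ce^{-c|t|^2}\quad(j\le\sqrt n).
\end{equation}
In particular $\E Z_j\to\phi_n(t)$ as $j\to\infty$, while $Z_0=e^{-t\cdot t/2}$.

We have $Z_j=Z_{j-1}e^{y_j}$ with $y_j:=\ii\Delta_j+(s_j-\Theta_j)/2$. The variables $\Delta_j$ and $\Theta_j$ are conditionally centred, and $f_j^2\le Cg_j\le C$. So
\[
\E\big[y_j+\tfrac12y_j^2+\tfrac16y_j^3\mid\F_{j-1}\big]=-\ii\rho_j+\bo\big(g_j^2(1+|t|)^6\big),\qquad |y_j|^4\le Cg_j^2(1+|t|)^8 .
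\]
The remainder of the cubic Taylor polynomial of $e^y$ is at most $|y|^4\max\{1,|e^y|\}$. Therefore
\begin{equation}\label{step}
\big|\E Z_j-\E Z_{j-1}+\ii\,\E[Z_{j-1}\rho_j]\big|\le Cg_j^2(1+|t|)^8\big(\|Z_{j-1}\|_2+\|Z_j\|_2\big).
\end{equation}
Summing \eqref{step} and using \eqref{w2}, \eqref{rho} and \eqref{Zb} gives the preliminary bound
\begin{equation}\label{crude}
|\E Z_j|\le Ce^{-c|t|^2}+C\eps_n(1+|t|)^8\qquad(j\ge0).
\end{equation}

Now sum \eqref{step} a second time. By \eqref{Zb}, the indices $j\le\sqrt n$ contribute at most $C\eps_n(1+|t|)^8e^{-c|t|^2}$. For $j>\sqrt n$, the right-hand sides of \eqref{step} sum to at most $C\eps_nn^{-\delta}(1+|t|)^8$. For the same $j$, \eqref{rho} and \eqref{crude} yield
\[
|\E[Z_{j-1}\rho_j]|\le|\rho_j^\circ||\E Z_{j-1}|+C\|\rho_j-\rho_j^\circ\|_2
\le Cf_jg_j|t|^3\big(e^{-c|t|^2}+\eps_n(1+|t|)^8+n^{-\delta}\big).
\]
By \eqref{w2}, $\sum_{j>\sqrt n}f_jg_j$ is both $\bo(\eps_n)$ and $\bo(n^{-1/4})$. This proves the claim.
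\end{proof}

\subsection{High frequencies}

\begin{prop}\label{high}
Let $\chi=0$. There is $c_0>0$ such that $|\phi_n(t)|\le Ce^{-c|t|^2}$ for all $t\in H$ with $|t|\le c_0\sqrt n$.
\end{prop}

\begin{proof}
First consider the urn $X^{(k)}$ started from one ball of type $k$. Let $\Xi^{(k)}:=\lim_ll^{-A}P_+X^{(k)}_l$, which exists by Section \ref{sec31}. For an integer $N$ and $y\in[1,8]$ put
\[
\Upsilon_{k,y}:=X^{(k)}_N-y^A\Xi^{(k)} .
\]
In the notation of that urn,
\[
\Upsilon_{k,y}-\E\Upsilon_{k,y}=\sum_j\big(\ind_{\{j\le N\}}\Pi_{j,N}-y^AT_jP_+\big)\eta_j .
\]
Fix $N$ so large that, for every $k$, the matrix $T_{N+1}$ is invertible and the covariances of $\eta_N$ and $\eta_{N+1}$ are at least $\frac12B(v)$. The term $j=N$ contributes at least $c|\theta_-|^2$ to the variance of $\theta\cdot\Upsilon_{k,y}$, and the term $j=N+1$ contributes at least $c|\theta_+|^2$. The third absolute moments are bounded uniformly in $k$ and $y$. Hence there is $c_1>0$ with
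\begin{equation}\label{one}
\big|\E e^{\ii\theta\cdot\Upsilon_{k,y}}\big|\le e^{-c|\theta|^2}\qquad(\theta\in H,\ |\theta|\le c_1,\ 1\le y\le8).
\end{equation}

Now condition on $\F_{n'}$, where $n':=\lfloor n/2\rfloor$. The number of balls at time $n'$ is of order $n$. Each such ball $b$, of type $k(b)$ say, founds a family, and balls added later join the family of the drawn ball. Let $N_b(l)$ count the draws from family $b$ in steps $n'+1,\ldots,l$. By balance, this family has total activity $a_{k(b)}+N_b(l)$.

The sequence of drawn families is therefore a classical P\'olya sequence, and
\[
X_l=\sum_bX^b_{N_b(l)},
\]
where the $X^b$ are independent copies of the $X^{(k(b))}$, independent of that sequence. We have $N_b(l)/l\to D_b=G_b/\sum_{b'}G_{b'}$, with independent gamma variables $G_b$ of shapes $a_{k(b)}$. Given $(D_b)$, the drawn families are i.i.d.\ with law $(D_b)$. It follows that $\lim_ll^{-A}P_+X_l=\sum_bD_b^A\Xi^b$, where $\Xi^b$ is the limit belonging to $X^b$. Thus, up to a deterministic vector,
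\[
Y_n=\sum_b\big(X^b_{N_b(n)}-(nD_b)^A\Xi^b\big).
\]
Given the sequence of drawn families, these summands are independent.

Call $b$ good if $N_b(n)=N$ and $nD_b\in[1,8]$, and let $M$ be the number of good balls. Outside an event of probability $Ce^{-cn}$, the gamma variable $\sum_bG_b$, of shape $w_{n'}$, lies in $[n/4,n]$, and at least $cn$ of the $G_b$ lie in $[1,2]$. For these $b$ we have $nD_b\in[1,8]$. Given $(D_b)$, each of them is good with probability at least $c$, since $N_b(n)$ is binomial with parameters $n-n'$ and $D_b$. Changing one of the $n-n'$ conditionally independent draws changes $M$ by at most $2$. The bounded differences inequality gives $\Prob(M<cn)\le Ce^{-cn}$.

By \eqref{one}, for $|\theta|\le c_1$,
\[
\big|\E e^{\ii\theta\cdot Y_n}\big|\le\E e^{-cM|\theta|^2}\le e^{-cn|\theta|^2}+Ce^{-cn}.
\]
The last assertion of Lemma \ref{norm} completes the proof.
\end{proof}

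\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Identify $H$ with $\R^d$ and let $G$ be standard normal. Fix an independent random vector $K$ with $\Prob(|K|<1)\ge3/4$ whose characteristic function $\widehat K$ is smooth and has compact support. Let $p_\eps$ be the difference of the densities of $W_n+\eps K$ and $G+\eps K$. We use two standard inequalities \cite[Corollaries 3.2 and 11.5, Lemma 11.6]{BR}, with constants depending only on $d$:
\[
\dc(W_n,G)\le C\big(\|p_\eps\|_1+\eps\big),\qquad
\|p_\eps\|_1\le C\max_{|\alpha|\le d+1}\int|\partial^\alpha\widehat p_\eps(t)|\,dt .
\]
Here $\widehat p_\eps(t)=E_n(t)\widehat K(\eps t)$ with $E_n(t):=\phi_n(t)-e^{-t\cdot t/2}$.

Take $\eps:=C_1\eps_n$. If $\chi=1$, the support of $\widehat p_\eps$ lies in $\{|t|\le(\log n)^2\}$. If $\chi=0$, it lies in $\{|t|\le c_0\sqrt n/2\}$ once the constant $C_1$ is large enough. By Cauchy's estimates, the bound of Proposition \ref{low} also holds for $\partial^\alpha E_n(t)$ at real $t$. Hence
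\[
\int_{|t|\le(\log n)^2}|\partial^\alpha E_n(t)|\,dt\le C\eps_n\qquad(|\alpha|\le d+1).
\]
This settles the case $\chi=1$.

Let $\chi=0$ and $(\log n)^2<|t|\le c_0\sqrt n/2$. By Proposition \ref{high}, $|E_n|\le Ce^{-c(\log n)^4}$ on the unit ball around $t$. Each moment of $W_n$ is bounded in $n$, because $\sum f_j^2\le C$. So each derivative of $E_n$ is bounded on $\R^d$, uniformly in $n$. Comparing $\partial^\alpha E_n(t)$ with a difference quotient of step $n^{-d}$ gives $|\partial^\alpha E_n(t)|\le Cn^{-d}$. This range thus contributes $\bo(n^{-d/2})=\bo(\eps_n)$, and the upper bound is proved.

For the lower bound, suppose that $\dc(W_n,G)=\so(\eps_n)$ along a subsequence. By Proposition \ref{low}, the analytic functions $z\mapsto E_n(zt_n)/\eps_n$ are locally uniformly bounded on $|\Im z|<1$. Along a further subsequence they converge locally uniformly to an analytic function $E_\infty$. For a smooth compactly supported $\varphi$ on $\R$ with Fourier transform $\widehat\varphi$, integration by parts gives
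\[
\Big|\int E_n(zt_n)\varphi(z)\,dz\Big|=\big|\E\widehat\varphi(t_n\cdot W_n)-\E\widehat\varphi(t_n\cdot G)\big|\le\|\widehat\varphi\,'\|_1\,\dc(W_n,G).
\]
So $E_\infty$ vanishes on $\R$, and hence identically. For $p\in\{3,4\}$, the $p$-th derivative of $E_n(zt_n)$ at $0$ is $\ii^p$ times the $p$-th cumulant of $t_n\cdot W_n$. That cumulant is therefore $\so(\eps_n)$ along the subsequence, contrary to the assumption.
\end{proof}

\section{Proofs of Propositions \ref{prop1} and \ref{prop2}}\label{sec4}

\subsection{Moments of the cyclic urn}

Write $z_k:=\omega^k$, with indices modulo $m$, and
\[
b_n(\alpha):=\prod_{j=1}^n\Big(1+\frac\alpha j\Big)=n^\alpha\Big(\frac1{\Gamma(1+\alpha)}+\bo(1/n)\Big).
\]
Drawing type $j$ increases $u_k$ by $z_k^{j+1}$. So, with $k(S):=\sum_{i\in S}k_i$,
\begin{equation}\label{momrec}
\E\Big[\prod_iu_{k_i}(R_n)\,\Big|\,\F_{n-1}\Big]=\Big(\prod_iu_{k_i}+\frac1n\sum_{S\ne\emptyset}z_{k(S)}u_{k(S)}\prod_{i\notin S}u_{k_i}\Big)(R_{n-1}).
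\end{equation}
If $x_0=1$ and $x_n=(1+s/n)x_{n-1}+n^{-1}\sum_\alpha c_\alpha b_{n-1}(\alpha)$, a finite sum over $\alpha\ne s$, then
\begin{equation}\label{solve}
x_n=b_n(s)+\sum_\alpha c_\alpha\frac{b_n(\alpha)-b_n(s)}{\alpha-s}.
\end{equation}
Abbreviating $u_k=u_k(R_n)$, we recover the moments of \cite[Lemma 3.1]{MN}:
\begin{equation}\label{mom2}
\E u_k=b_n(z_k),\qquad
\E[u_ku_l]=\frac{z_{k+l}b_n(z_{k+l})-(z_k+z_l)b_n(z_k+z_l)}{z_{k+l}-z_k-z_l}.
\end{equation}
The only exception is $\{k,l\}=\{m/6,5m/6\}$, where $\E[u_ku_l]=(n+1)\sum_{j=1}^{n+1}1/j$.

\subsection{Proof of Proposition \ref{prop1}}

For $1\le k,l\le m-1$ let $\Sigma_n(k,l):=\E[u_k(Y_n)u_l(Y_n)]$. Given real numbers $\alpha_k$ with $\alpha_{m-k}=-\alpha_k$, multiplying each coordinate $u_k$ by $e^{\ii\alpha_k}$ defines an orthogonal map of $H$. It commutes with the limiting covariance. The maps $O_n$ will be of this form.

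\medskip\noindent\emph{The case $m\le5$.} Here $Y_n=R_n-\E R_n$, and the claim for $m\le4$ is immediate from \eqref{mom2}. For $m=5$, \eqref{mom2} gives, with some constant $c'$,
\begin{align*}
\Sigma_n(1,4)&=\frac n{1-2\lambda_1}-\Big(\frac1{(1-2\lambda_1)\Gamma(2\lambda_1)}+\frac1{|\Gamma(1+\omega)|^2}+\so(1)\Big)n^{2\lambda_1},\\
\Sigma_n(1,1)&=\overline{\Sigma_n(4,4)}=(c'+\so(1))n^{2\omega}.
\end{align*}
The coefficient of $n^{2\lambda_1}$ is nonzero. Entries with an index in $\{2,3\}$ are within $\bo(n^{\lambda_1})$ of $n$ times their limiting values. Take $\alpha_1=\Im(\omega)\log n$ and $\alpha_2=0$.

\medskip
For $m\ge6$ we use \eqref{rep}. If $F_j$ multiplies the coordinate $u_k$ by $F_{j,k}$, then
\begin{equation}\label{covsum}
\Sigma_n(k,l)=z_{k+l}\sum_{j\ge1}F_{j,k}F_{j,l}\,\E\Big[\frac{u_{k+l}(R_{j-1})}{j}-\frac{u_k(R_{j-1})u_l(R_{j-1})}{j^2}\Big].
\end{equation}
Put $\varphi_k(s):=s^{-z_k}\ind_{\{s\le1\}}$ if $\lambda_k<1/2$, and $\varphi_k(s):=-s^{-z_k}\ind_{\{s>1\}}$ if $\lambda_k>1/2$. Let $f_j^\circ:=(n/j)^\sigma$ for $j\le n$ and $f_j^\circ:=(n/j)^\mu$ for $j>n$. By \eqref{prod} and \eqref{Fb}, for $\lambda_k\ne1/2$,
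\begin{equation}\label{Fk}
F_{j,k}=\varphi_k(j/n)+\bo(f_j^\circ/j),\qquad \sum_j|\varphi_k(j/n)|^2=\frac n{|2\lambda_k-1|}+\bo(n^{2\sigma}).
\end{equation}

\medskip\noindent\emph{The case $m\ge7$, $6\nmid m$.} By \eqref{mom2}, the expectation in \eqref{covsum} equals
\[
j^{z_{k+l}-1}/\Gamma(1+z_{k+l})+\bo(j^{2\lambda_1-2}).
\]
Since $2\sigma<\lambda_1$ by \eqref{gap}, we have $\sum_j(f_j^\circ)^2j^{\rho-1}=\so(n^{\lambda_1})$ for every $\rho<\lambda_1$. This bounds all error terms, and also all entries with $k+l\not\equiv0,\pm1$. For $k+l=m$ we get $\Sigma_n(k,l)=n/|2\lambda_k-1|+\so(n^{\lambda_1})$. For $k+l=m+1$ the main term is a Riemann sum, and
\begin{equation}\label{Dkl}
\Sigma_n(k,l)=(D_{kl}+\so(1))n^\omega,\qquad D_{kl}:=\frac1{\Gamma(\omega)}\int_0^\infty\varphi_k(s)\varphi_l(s)s^{\omega-1}\,ds .
\end{equation}
The entries with $k+l=m-1$ are the conjugates of these. For
\begin{equation}\label{pair}
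k=\lceil(m+1)/2\rceil,\qquad l=\lfloor(m+1)/2\rfloor
\end{equation}
we have $\lambda_k,\lambda_l<0$ and $D_{kl}=1/(\Gamma(\omega)(\omega-z_k-z_l))\ne0$. Finally take $\alpha_k=(k-m/2)\Im(\omega)\log n$. Then $\alpha_k+\alpha_l=\pm\Im(\omega)\log n$ whenever $k+l=m\pm1$, so $O_n$ accounts for all the oscillating factors.

\medskip\noindent\emph{The case $6\mid m$.} Let $k=m/6$ and $\zeta:=z_k=e^{\ii\pi/3}$. With Euler's constant $\gamma$ and a constant $c'$ independent of $m$, the exact moments give
\[
\Sigma_n(k,m-k)=n\big(\log n+\gamma-|\Gamma(1+\zeta)|^{-2}+\so(1)\big),\qquad \Sigma_n(k,k)=(c'+\so(1))n^{2\zeta}.
\]
Here $|\Gamma(1+\zeta)|^{-2}=\cosh(\pi\sqrt3/2)/\pi>2>\gamma$. For a pair $(k',l')$ with $\lambda_{k'}\ne1/2$, the product $|F_{j,k'}F_{j,l'}|$ is $\bo((n/j)^{1/2+\sigma})$ for $j\le n$ and $\bo((n/j)^{2\mu})$ for $j>n$. The expectation in \eqref{covsum} is $\ind_{\{k'+l'=m\}}+\bo(j^{-\delta})$. With \eqref{Fk} this yields
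\[
\Sigma_n(k',l')=\frac{n\ind_{\{k'+l'=m\}}}{|2\lambda_{k'}-1|}+\bo(n^{1-\delta}).
\]
Take $\alpha_k=-\alpha_{m-k}=\Im(\zeta)\log n$, and all other angles zero. \qed

\subsection{Proof of Proposition \ref{prop2}}

\noindent\emph{The case $m\ge9$, $6\nmid m$, $m\notin\{11,17\}$.} Here $\eps_n=n^{2\lambda_1-2}$ and $n^{-1/2}=\so(\eps_n)$. Let $H'$ be the span of the real and imaginary parts of the $v_k$ with $\lambda_k\le0$. Take $\theta\in H'$ with $|\theta|=n^{-1/2}$ and use the notation of Section \ref{sec33}. Then $V_0\asymp1$ and $|F_j^t\theta|\le Cn^{-1/2}\ind_{\{j\le n\}}$. By \eqref{Theta} and Lemma \ref{incr}, $|\Theta_j|\le Cn^{-1}(n/j)^{\lambda_1}$.

Summing the expected increments of $S_j^4+6S_j^2V_j+3V_j^2$ gives
\begin{align*}
\E S_n^4-3V_0^2&=\sum_{j\le n}\E\big[3\Theta_j^2+S_{j-1}(4\Delta_j^3+12\Delta_j\Theta_j)+6\Delta_j^2\Theta_j+\Delta_j^4-3s_j^2\big]\\
&\ge3\E\Theta_2^2-Cn^{-1/2}.
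\end{align*}
The vector $R_1$ is deterministic. The vector $R_2$ takes two values, each with probability $1/2$, and these give different values of $u_1(R_2)$. Hence $|\Theta_2|$ is half the difference between the two values of $\Var(\theta\cdot R_n\mid R_2)$.

The derivation of \eqref{Dkl} applies conditionally on $R_2$, now with $\E[u_1(R_j)\mid R_2]=u_1(R_2)b_j(\omega)/b_2(\omega)$. For the pair \eqref{pair} it shows that the conditional version of $\Sigma_n(k,l)$ is
\[
\big(D_{kl}\,u_1(R_2)/b_2(\omega)+\so(1)\big)n^\omega .
\]
So the two conditional covariance forms differ on $H'$ by at least $cn^{\lambda_1}$ in norm. We can thus choose $\theta$, depending on $n$, with $|\Theta_2|\ge cn^{\lambda_1-1}$. The fourth cumulant of $\theta\cdot Y_n$ is then at least $c\,\eps_n$.

\medskip
In the remaining cases we use third cumulants. By polarization, it suffices to find indices $k_1,k_2,k_3$ with $\lambda_{k_i}\le1/2$ such that the joint cumulant $\kappa_3$ of $u_{k_1},u_{k_2},u_{k_3}$, divided by the product of their standard deviations, has modulus at least $c\,\eps_n$. We compute third moments from \eqref{momrec}--\eqref{mom2}, with $s=z_{k_1}+z_{k_2}+z_{k_3}$.

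\medskip\noindent\emph{The case $m=7$.} Take the indices $(2,2,3)$. All first and second moments entering $\kappa_3$ are bounded. The only growing term of the third moment is a multiple of $b_n(1)=n+1$, and
\[
\kappa_3=\frac{n}{1-s}\Big(1+\frac{2\bar z_2}{1-2\lambda_2}+\frac{\bar z_3}{1-2\lambda_3}\Big)+\bo(1).
\]
The bracket has negative imaginary part. After division by $n^{3/2}$ the order is $n^{-1/2}=\eps_n$.

\medskip
For the last two cases define
\begin{align*}
\varrho(z,z')&:=\frac{z+z'}{z+z'-zz'}\cdot\frac{\Gamma(1+z)\Gamma(1+z')}{\Gamma(1+z+z')}\\
&\phantom{:}=\frac{z+z'}{z+z'-zz'}\prod_{j\ge1}\Big(1-\frac{zz'}{(j+z)(j+z')}\Big).
\end{align*}

\medskip\noindent\emph{The case $m\in\{11,17\}$.} Take the indices $(k,k,-r-1)$ with $k=(m+1)/2$, and put $z:=\omega$ and $z':=\omega^{-r-1}$. Then $\lambda_k<0$ and $\Re(z+z')>1$, while all other exponents that occur in $\kappa_3$ have real part at most $1$. The exponent $z+z'$ enters the third moment through the term $\omega\,\E[u_1u_{-r-1}]$ of the recursion. It also occurs in $\E[u_k^2]\,\E u_{-r-1}$. Together these give
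\[
\kappa_3=\frac{\omega}{\omega-2z_k}\,b_n(z)b_n(z')\big(\varrho(z,z')-1+\so(1)\big).
\]
It remains to check that $\varrho(z,z')\ne1$. For both values of $m$,
\[
|j+z||j+z'|\ge(j+0.84)(j+0.41)\ge(j+0.6)^2\qquad(j\ge1).
\]
Since $\prod_{j\ge2}(1-(j+0.6)^{-2})=8/13$, we get
\[
|\varrho(z,z')|\ge\frac8{13}\cdot\frac{|z+z'|\,|1+z+z'|}{|z+z'-zz'|\,|1+z|\,|1+z'|}.
\]
The last fraction is $2.06\ldots$ for $m=11$ and $1.64\ldots$ for $m=17$. Both exceed $13/8$. Hence $|\kappa_3|/n^{3/2}\asymp n^{\lambda_1+\lambda_{r+1}-3/2}=\eps_n$.

\medskip\noindent\emph{The case $6\mid m$.} Take the indices $(k,k,k)$ with $k=m/6$, so that $z_k=\zeta$ and $\zeta^3=-1$. The inhomogeneous term of the recursion is $3\zeta^2\E[u_{2k}u_k]+\zeta^3\E u_{3k}$. By \eqref{solve} and \eqref{mom2},
\[
\E u_k^3=\frac{6\zeta(1+\zeta)}{(3\zeta+1)(2-\zeta)}\,b_n(3\zeta)+\bo(1).
\]
Therefore
\[
\kappa_3=b_n(\zeta)^3\big(\varrho_3-3\varrho(\zeta,\zeta)+2+\so(1)\big),\qquad
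\varrho_3:=\frac{6\zeta(1+\zeta)}{(3\zeta+1)(2-\zeta)}\cdot\frac{\Gamma(1+\zeta)^3}{\Gamma(1+3\zeta)}.
\]
These constants do not depend on $m$. Evaluating the gamma function gives
\[
\varrho(\zeta,\zeta)\approx1.058-0.282\,\ii,\qquad\varrho_3\approx0.995-0.851\,\ii,
\]
each with error below $0.01$. So $\Re(\varrho_3-3\varrho(\zeta,\zeta)+2)<-0.1$, and $|\kappa_3|\asymp n^{3/2}$. The variance of $u_k$ is of order $n\log n$, so the normalized cumulant has order $(\log n)^{-3/2}=\eps_n$. \qed

\end{document}
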